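\documentclass[12pt,a4paper]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theore}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{rem}[theorem]{Remark}
\newcommand\g{\mathfrak g}
\newcommand\h{\mathfrak h}
\newcommand\bb{\mathfrak b}
\newcommand\ab{\mathfrak a}
\newcommand\al{\alpha}
\newcommand\be{\beta}
\newcommand\ka{\kappa}
\newcommand\si{\sigma}
\newcommand\Si{\Sigma}
\newcommand\Wab{\mathcal W}
\newcommand\B{\mathcal B}
\newcommand\N{\mathbb N}
\newcommand\Z{\mathbb Z}
\newcommand\C{\mathbb C}
\DeclareMathOperator{\hgt}{ht}

\begin{document}
\title[Abelian subalgebras for arbitrary gradings]{Maximal Borel stable abelian subalgebras for gradings of arbitrary order}
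\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\g$ be a simple Lie algebra, graded by an automorphism of any finite order. We parametrize the maximal abelian subalgebras of $\g^{\bar 1}$ stable under a Borel subalgebra of $\g^{\bar 0}$, and we give a single formula for their dimensions. For involutions the problem was solved by Cellini, M\"oseneder Frajria, Papi and Pasquali. Our results hold, more generally, for all standard $\Z$-gradings of symmetrizable Kac--Moody algebras. For nontrivial inner automorphisms in types $A,D,E$, the parameters are the irreducible components of a monomial ideal.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
Consider a complex simple Lie algebra $\g$, an automorphism $\si$ of finite order $m$, and the associated grading $\g=\bigoplus_{\bar k\in\Z_m}\g^{\bar k}$. Choose a Borel subalgebra $\bb^{\bar0}$ of $\g^{\bar0}$. We solve the following problem for every $\si$: {\it read off from the Kac diagram of $\si$ the maximal $\bb^{\bar0}$-stable abelian subalgebras of $\g^{\bar1}$, together with their dimensions.} By Borel's fixed point theorem, the largest of these dimensions is the largest dimension of any abelian subspace of $\g^{\bar1}$.

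The case $m=1$ concerns the abelian ideals of a Borel subalgebra of $\g$, and the problem also makes sense for $\Z$-gradings. The closest earlier results are the following.
\begin{itemize}
\item 1945: Malcev \cite{Mal} computed how large an abelian subalgebra of $\g$ can be.
\item 1998--2004: Peterson encoded abelian ideals by elements of the affine Weyl group (see \cite{Ko}). Panyushev \cite{Pa1} matched the maximal ones with the long simple roots, and Suter \cite{Su} gave a uniform dimension formula. The encoding was extended to $m=2$ in \cite{CMP}.
\item 2011: Cellini, M\"oseneder Frajria, Papi and Pasquali \cite{CMPP} solved the problem for $m=2$. Their parameters are certain simple roots and pairs of simple roots, and there are three dimension formulas.
\item 2012: Robles \cite{Ro} treated $\Z$-gradings of $\g$, where the subalgebras correspond to Schubert variations of Hodge structure. She characterized them in the Weyl group, showed that the maximal ones are Hermitian symmetric in types $A$ and $C$, and computed examples in other types.
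\item 2018--2019: the largest dimension was determined for Dynkin gradings by Elashvili, Jibladze and Kac \cite{EJK}, and for $\Z$-gradings defined by one simple root by Panyushev \cite{Pa2}.
\end{itemize}
For general $m$, the Borel orbits in such a subalgebra are classified in \cite{GMP}, but we know of no parametrization of the maximal subalgebras for $m\ge3$. Roots and pairs of roots cannot be the right parameters. For instance, when all Kac coordinates equal $1$, the maximal subalgebras correspond to the maximal independent sets of the affine Dynkin diagram.

We work with a symmetrizable Kac--Moody algebra whose simple roots $\al_i$ have arbitrary nonnegative degrees $s_i$. Affine type covers all automorphisms of finite order, and finite type covers all $\Z$-gradings of $\g$. The argument has four steps.
\begin{itemize}
\item We encode the subalgebras by a finite subset $\Wab$ of the Weyl group (Proposition \ref{encoding}). This poset embeds in the coroot lattice.
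\item For each $j$ we study the minimal $w\in\Wab$ such that $w(\al_j)$ has degree at least $2$. They all come from a short list of subdiagrams (Theorem \ref{classification}). For $m\ge3$ the list consists of paths and of subdiagrams graded by their own highest coroot (Proposition \ref{affine}).
\item We show that the maximal subalgebras correspond to \emph{barriers}, which are vectors defined by inequalities from this list (Theorem \ref{main}).
\item We compute the dimension from the barrier, using minuscule coweights (Theorem \ref{dim}).
\end{itemize}
The idea of looking at the shortest elements that send a simple root to a wall comes from \cite{Pa1,Su,CMPP}. The inverses of the elements of $\Wab$ are dominant $\lambda$-minuscule, in Peterson's sense, for the dual root system. Proctor \cite{Pr} and Stembridge \cite{St} classified the heaps of such elements. We borrow from them the tree structure of Lemma \ref{forest}, and our removal of stems is a case of their slant sum decomposition. Our question is which elements are maximal for a fixed diagram and weight, and we do not use their classification.

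The answer is simplest for inner automorphisms in simply laced type, so we state that case here. For a positive affine root $\gamma=\sum c_i\al_i$, put $\deg\gamma=\sum c_is_i$ and $X^\gamma=\prod X_i^{c_i}$, where the $X_i$ are indeterminates.

\begin{theore}
Let $\g$ be of type $A$, $D$ or $E$, with affine Cartan matrix $(a_{ij})$. Let $\si\ne1$ be an inner automorphism of finite order, with Kac coordinates $(s_i)$. The maximal $\bb^{\bar0}$-stable abelian subalgebras of $\g^{\bar1}$ are in bijection with the irreducible components of the monomial ideal
$$(X^\gamma\mid \deg\gamma\ge2).$$
The subalgebra attached to the component $(X_j^{b_j+1}\mid j\in J)$ has dimension
$$\sum_{j\in J}b_j+\sum_Z\hgt(\nu_Z+\varpi_Z).$$
Here $Z$ runs over the connected components of the affine diagram with $J$ removed, and $\nu_Z$ is the coweight of $Z$ with $\al_i(\nu_Z)=s_i+\sum_{j\in J}b_j|a_{ji}|$. The coweight $\varpi_Z$ is the unique one, minuscule or zero, such that $\nu_Z+\varpi_Z$ lies in the coroot lattice of $Z$.
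\end{theore}

\section{Setup}
\subsection{Graded Kac--Moody algebras}
Let $A=(a_{ij})_{i,j\in I}$ be a symmetrizable generalized Cartan matrix, with $I$ finite, and let $L=\g(A)$ be its Kac--Moody algebra \cite{Kac}. We write $\h$ for the Cartan subalgebra, $\Delta^+$ for the positive roots, $L_\be$ for the root spaces and $(\cdot,\cdot)$ for a standard invariant form. Simple roots and coroots satisfy $a_{ij}=\al_j(\al_i^\vee)$. The Weyl group $W$ has simple reflections $r_i$.

Fix \emph{labels} $s_i\in\N=\{0,1,2,\dots\}$ and $h\in\h$ with $\al_i(h)=s_i$. Put $\deg\be=\be(h)$, and let $L^k$ be the $k$-eigenspace of $\operatorname{ad}h$. To avoid signs we use the negative Borel subalgebra of $L^0$:
$$\bb^0=\h\oplus\bigoplus_{\be\in\Delta^+,\ \deg\be=0}L_{-\be}.$$

\subsection{Automorphisms of finite order}
By \cite[Chapter 8]{Kac}, the loop algebra $\bigoplus_kt^k\otimes\g^{\bar k}$, extended by a center and a derivation, is an affine algebra $\widehat L(\g,\si)$. Its grading by powers of $t$ is of the above form, the labels being the Kac coordinates of $\si$. If its type is $X_N^{(\tau)}$ and $\delta$ is the basic imaginary root, then $m=\tau\deg\delta$.

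We have $L^1=t\otimes\g^{\bar1}$, and brackets of elements of $L^1$ have no central term. Hence the $\bb^{\bar0}$-stable abelian subalgebras of $\g^{\bar1}$ are identified with the $\bb^0$-stable abelian subalgebras of $L^1$. The flip of $\g\oplus\g$ considered in \cite{CMPP} gives the same problem as $\si=1$.

\subsection{Inversion sets}
Put $N(w)=\{\be\in\Delta^+\mid w^{-1}\be<0\}$. If $w=r_{i_1}\cdots r_{i_\ell}$ is reduced, then $N(w)$ consists of the real roots $\be_t=r_{i_1}\cdots r_{i_{t-1}}\al_{i_t}$. By induction on $\ell$,
\begin{equation}\label{telescope}
\gamma=w^{-1}\gamma+\sum_{t=1}^{\ell}\gamma(\be_t^\vee)\,\al_{i_t}\qquad(\gamma\in\h^*).
\end{equation}
We use the weak order: $u\le w$ means $N(u)\subseteq N(w)$. Equivalently, a reduced word for $u$ extends to one for $w$.

\subsection{Conventions on diagrams}\label{conv}
Subsets of $I$ are regarded as full subdiagrams. Words such as path, tree and neighbour refer to the underlying simple graph. We identify $n=\sum n_i\al_i^\vee$ with the vector $(n_i)$, and put $\hgt n=\sum n_i$ and $e_F=\sum_{i\in F}\al_i^\vee$. Vectors in $(\N\cup\{\infty\})^I$ are compared coordinatewise. The highest root of a connected diagram of finite type is denoted by $\theta$, and the canonical central element of an affine diagram by $K$.

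We need two standard facts.
\begin{enumerate}
\item If $A$ is indecomposable and some $v\ge0$ satisfies $Av\ge0$ and $Av\ne0$, then $A$ and its transpose are of finite type \cite[Theorem 4.3]{Kac}.
\item In a finite irreducible root system, the dominant coweights $\varpi$ with $\theta(\varpi)\le1$ are $0$ and the minuscule coweights. They form a set of representatives of the coweight lattice modulo the coroot lattice \cite[Chapter VI, \S2]{Bo}.
\end{enumerate}

\section{Borel stable abelian subalgebras and legal words}
\begin{defi}
Let $\Wab$ be the set of $w\in W$ such that all roots in $N(w)$ have degree $1$. Put $d_i(w)=\deg(w\al_i)$. A word $i_1\cdots i_\ell$ in the alphabet $I$ is \emph{legal} if $d_{i_t}(r_{i_1}\cdots r_{i_{t-1}})=1$ for all $t$.
\end{defi}

Roots of degree $1$ are positive, so the legal words are exactly the reduced words of the elements of $\Wab$. We often write a legal word for the element it represents. For $w\in\Wab$ put $n(w)=h-w^{-1}h$. Its coordinate $n_i(w)$ is the number of occurrences of $i$ in any legal word for $w$, and
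\begin{equation}\label{values}
\ell(w)=\hgt n(w),\qquad d_i(w)=s_i-\sum_kn_k(w)a_{ki}.
\end{equation}
Thus appending the letter $k$ changes $d_k$ from $1$ to $-1$, and adds $|a_{ki}|$ to $d_i$ for $i\ne k$. An element $w$ is maximal in $\Wab$ if and only if no $d_i(w)$ equals $1$.

\begin{lemma}\label{basic}
Let $u,w\in\Wab$.
\begin{enumerate}
\item If $u\le w$ and $d_i(u)\ge2$, then $n_i(w)=n_i(u)$ and $d_i(w)\ge d_i(u)$.
\item If $u\not\le w$, there is $i$ with $n_i(u)>n_i(w)$ and $d_i(w)\ge1$.
\item We have $u\le w$ if and only if $n(u)\le n(w)$.
\item We have $\deg(w\be)\ge-1$ for all $\be\in\Delta^+$. Moreover $d_i(w)=-1$ if and only if $wr_i<w$. In this case we call $i$ a descent of $w$.
\end{enumerate}
\end{lemma}
\begin{proof}
Along a legal word, $d_i$ does not decrease as long as $i$ is not used, and it increases whenever a neighbour of $i$ is used. This proves (1).

For (2), let $v$ be the longest prefix of a legal word for $u$ such that $v\le w$, and let $i$ be the next letter. Then $d_i(v)=1$. Extend $v$ to a legal word for $w$. If $i$ occurred in the added part, no neighbour of $i$ could precede its first occurrence there. Commuting letters would then give $vr_i\le w$, which is false. Hence $n_i(w)=n_i(v)<n_i(u)$ and $d_i(w)\ge1$.

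Part (3) follows from (2). For (4), note that if $w\be<0$ then $-w\be\in N(w)$.
\end{proof}

The next lemma is obvious when $L^1$ is finite dimensional.

\begin{lemma}\label{finite}
The set $\Wab$ is finite.
\end{lemma}
\begin{proof}
Otherwise there is an infinite legal word. Let $Z$ be the set of letters occurring in it infinitely often. For $i\in Z$, the values of $d_i$ on prefixes lie in $\{-1,0,1\}$. So there are prefixes $u<u'$ such that $c=n(u')-n(u)$ has support $Z$ and $\al_i(c)=0$ for all $i\in Z$.

Then $(c,c)=0$. Also $\al_k(c)\le0$ for all $k$, strictly if $k\notin Z$ has a neighbour in $Z$. Since $h-n(u)$ and $h-n(u)-c$ are $W$-conjugate, we get $(h,c)=(n(u),c)$. The left side is $\ge0$ and the right side is $\le0$, so both vanish. Thus the labels vanish on $Z$, and no letter of $u'$ outside $Z$ has a neighbour in $Z$. The first letter of $u'$ in $Z$ is then illegal.
\end{proof}

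The following correspondence is known for $m\le2$ and in finite type \cite{Ko,CMP,Ro}. We give a direct proof in our setting.

\begin{prop}\label{encoding}
The map $w\mapsto\ab_w=\bigoplus_{\be\in N(w)}L_\be$ is a poset isomorphism from $\Wab$ onto the set of $\bb^0$-stable abelian subalgebras of $L^1$. Moreover $\dim\ab_w=\ell(w)$.
\end{prop}
\begin{proof}
A root which is a sum of two elements of $N(w)$ would lie in $N(w)$ and have degree $2$. So $\ab_w$ is abelian. If $\be\in N(w)$, $s_i=0$ and $\be-\al_i$ is a root, then $\be-\al_i\in N(w)$, because $w^{-1}\al_i>0$. So $\ab_w$ is $\bb^0$-stable. Real root spaces have dimension one, and it remains to prove surjectivity.

Let $\ab\subseteq L^1$ be abelian and $\bb^0$-stable, with $\ab_w\subsetneq\ab$. By Lemma \ref{finite}, it suffices to find $i$ with $L_{w\al_i}\subseteq\ab$, since we can then replace $w$ by $wr_i$. Choose a root vector $Y\in\ab\setminus\ab_w$ whose root $\be$ has least height. Then $w^{-1}\be>0$. A nonzero positive root vector cannot commute with all the $L_{-\al_i}$ \cite[Lemma 1.5]{Kac}, and $w$ is induced by an automorphism of $L$. Hence $[L_{-\eta},Y]\ne0$ for some $\eta=w\al_i$.

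Suppose $\be\ne\eta$. Then $\xi=\be-\eta$ is a root with $w^{-1}\xi>0$. Invariance and nondegeneracy of the form give $[L_{-\xi},Y]\ne0$. Write $\{\eta,\xi\}=\{\xi_1,\xi_2\}$ with $\deg\xi_1\le0$. If $\xi_1<0$, then $-\xi_1\in N(w)$, so $\ab$ is not abelian. If $\xi_1>0$, then $L_{-\xi_1}\subseteq\bb^0$, and the choice of $Y$ gives $[L_{-\xi_1},Y]\subseteq\ab_w$. Then $\xi_2\in N(w)$, contradicting $w^{-1}\xi_2>0$. So $\be=w\al_i$.
\end{proof}

\section{The poset $\B_j$ and its minimal elements}
For $j\in I$ set
$$\B_j=\{w\in\Wab\mid d_j(w)\ge2\}.$$
We say that the elements of $\B_j$ \emph{block} $j$. If $x\in\B_j$ and $\ka=n(x)+\al_j^\vee$, we call $(\ka,j)$ a \emph{blocking pair}. By Lemma \ref{basic}, $\B_j$ is an upper set, and every blocking pair satisfies
\begin{equation}\label{never}
\ka\not\le n(w)\quad\text{for all }w\in\Wab.
\end{equation}
If $x$ is minimal in $\B_j$, all its descents are neighbours of $j$. The converse holds when $d_j(x)=2$.

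In this section we give an explicit list of blocking pairs which accounts for all minimal elements.

\subsection{Critical pairs}
\begin{defi}
A subset $F\subseteq I$ is a \emph{forest} if each of its connected components has the following properties.
\begin{itemize}
\item It is a tree with exactly one node of nonzero label. This node is called the \emph{source}, and its label is $1$.
\item When the tree is oriented away from the source, $a_{ki}=-1$ whenever $k$ is the parent of $i$.
\end{itemize}
A \emph{stem ending at $k$} is a forest which is a path from its source to $k$.
\end{defi}

Root lengths weakly decrease from parent to child. Listing a forest $F$ with parents before children gives a legal word $w_F$ with $n(w_F)=e_F$.

\begin{lemma}[cf.\ \cite{Pr,St}]\label{forest}
The set of letters of a legal word is a forest. If $k$ is the parent of $i$, then exactly one $k$ precedes the first $i$.
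\end{lemma}
\begin{proof}
Apply \eqref{values} just before the first $i$. Either $s_i=1$ and no earlier letter is a neighbour of $i$, or $s_i=0$ and exactly one earlier letter $k$ is a neighbour, with $a_{ki}=-1$. Both claims follow by induction on the length.
\end{proof}

\begin{defi}\label{core}
A \emph{core} $(\Si,p,\ka,j)$ consists of a diagram $\Si$, two nodes $p,j$ (possibly equal) and a vector $\ka$, of one of the following kinds.
\begin{itemize}
\item[(H)] $\Si$ has type $B_l$ ($l\ge3$), $D_l$ ($l\ge4$), $E_6,E_7,E_8,F_4$ or $G_2$. The node $p$ is the one not orthogonal to $\theta$, the node $j$ is long, and $\ka=\theta^\vee$.
\item[(T)] $\Si$ has type $D_3^{(2)}$ or $A_l^{(2)}$ ($l\ge4$). The node $p$ is the longest one, $\|\al_p\|^2\le2\|\al_j\|^2$, and $\ka=K$.
\item[(R)] $\Si=\{p,k\}$ with $a_{pk}=-1$ and $a_{kp}\le-4$. Here $j=p$ and $\ka=2\al_p^\vee+\al_k^\vee$.
\item[(M)] Start from a core of kind (H) or (T) with $\ka_j=1$. Then $j$ has a unique neighbour $k$. Replace $a_{jk}$ by any smaller integer, and keep all other data.
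\end{itemize}
\end{defi}

\begin{defi}\label{critical}
The \emph{critical pairs} of $(A,s)$ are the following.
\begin{itemize}
\item[(a)] The pairs $(e_F+\al_j^\vee,j)$, where $F$ is minimal under inclusion among the forests satisfying $j\notin F$ and $s_j+\sum_{k\in F}|a_{kj}|\ge2$.
\item[(b)] The pairs $(e_F+\ka,j)$, where $(\Si,p,\ka,j)$ is a core with $\Si\subseteq I$, and $F\subseteq I\setminus\Si$. We require that $F\cup\{p\}$ is a stem ending at $p$, and that the nodes of $\Si\setminus\{p\}$ have label $0$ and no neighbour in $F$.
\end{itemize}
In both cases $F$ may be empty. The first entry of a critical pair is called a \emph{critical vector}.
\end{defi}

In (a), $F$ is a union of at most two stems ending at neighbours of $j$.

\begin{lemma}\label{exist}
Every critical pair is a blocking pair.
\end{lemma}
\begin{proof}
In case (a) use $w_F$. In case (b) we have $d_i(w_F)=\delta_{ip}$ for $i\in\Si$, so it suffices to treat a core with labels $\delta_{ip}$.

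(H). If $\eta\ne\theta$ is a long positive root, then $\al_i(\eta^\vee)=-1$ for some $i$, and $r_i\eta^\vee=\eta^\vee+\al_i^\vee$. So we can climb from $\al_j^\vee$ to $\theta^\vee$ by such steps. Since $\al_i(\theta^\vee)=\delta_{ip}$, the reversed sequence is a legal word $x$ with $n(x)=\theta^\vee-\al_j^\vee$ and $d_j(x)=2$.

(T). The nodes with coefficient $2$ in $K$ form a path, which we number $p=0,1,\dots,t$. The remaining one or two nodes have coefficient $1$ and are neighbours of $t$. Let $f$ be a word listing them. For $0\le j\le t$ use
$$(0,1,\dots,t)\ f\ (t,t-1,\dots,j+1)\ (0,1,\dots,j-1).$$
If $f$ consists of two nodes $j,j'$, use $(0,1,\dots,t)\,j'\,(0,1,\dots,t)$. By \eqref{values} these words are legal, have vector $K-\al_j^\vee$, and block $j$.

For (R) use the word $pk$. For (M), the word used before the modification does not contain $j$, so $a_{jk}$ plays no role.
\end{proof}

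\subsection{Classification of the minimal elements}
\begin{lemma}\label{positive}
Let $x$ be minimal in $\B_j$, and put $\gamma=x\al_j$. Then $(\gamma,\al_i)\le0$ whenever $s_i=0$, and $(\gamma,\be)>0$ for all $\be\in N(x)$.
\end{lemma}
\begin{proof}
We have $N(xr_j)=N(x)\cup\{\gamma\}$. Suppose $s_i=0$ and $(\gamma,\al_i)>0$. Then $\gamma$ is a positive combination of $r_i\gamma$ and $\al_i$, which are positive roots outside $N(xr_j)$. This is impossible. If $\be\in N(x)$ and $(\gamma,\be)<0$, then the reflection of $\gamma$ in $\be$ lies in $N(xr_j)$ and has degree larger than $\deg\gamma$. This is impossible too.

Suppose now that $(\gamma,\be)=0$ for some $\be\in N(x)$. Choose a legal word $i_1\cdots i_\ell$ for $x$ and an index $t$ with $(\gamma,\be_t)=0$, so that $t$ is as large as possible. Since $\be_\ell=-x\al_{i_\ell}$ and $i_\ell$ is a neighbour of $j$, we have $t<\ell$. The letters $i_t,i_{t+1}$ are neighbours, since otherwise we could swap them.

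Put $\eta=r_{i_1}\cdots r_{i_{t-1}}\al_{i_{t+1}}$. Then $\be_{t+1}=\eta+c\be_t$ with $c\ge1$. Hence $\deg\eta\le0$ and $(\gamma,\eta)=(\gamma,\be_{t+1})>0$. But either $\eta$ is positive of degree $0$, or $-\eta\in N(x)$. In both cases the first paragraph gives $(\gamma,\eta)\le0$.
\end{proof}

\begin{theorem}\label{classification}
If $x$ is minimal in $\B_j$, then $(n(x)+\al_j^\vee,j)$ is a critical pair. Consequently, $w\in\Wab$ blocks $j$ if and only if $\ka\le n(w)+\al_j^\vee$ for some critical pair $(\ka,j)$.
\end{theorem}
\begin{proof}
The second statement follows from the first and Lemmas \ref{basic} and \ref{exist}. To prove the first, put $\ka=n(x)+\al_j^\vee$. Let $S$ be the set of letters of $x$, and let $\Si=S\cup\{j\}$. We repeatedly use the following consequence of Lemma \ref{basic}(3): if $y$ blocks $j$ and $n(y)\le n(x)$, then $y=x$.

\smallskip\noindent{\it Step 1: removing the stem.}
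If $j\notin S$ and $w_S$ blocks $j$, then $x=w_S$ and the pair is of type (a). Assume this is not the case. If $j\notin S$, then \eqref{values} shows that $s_j=0$ and that $j$ has a single neighbour $k$ in $S$, with $a_{kj}=-1$ and $n_k(x)\ge2$. So $\Si$ is a forest, whether or not $j\in S$. It is connected, because letters in components not containing $j$ could be erased.

Consider the path from the source of $\Si$ to $j$. Suppose that a node $k\ne j$ of this path occurs only once in $x$, and let $k'$ be the next node. Form the word consisting of the stem ending at $k$, followed by those letters of $x$ which are $k'$ or descendants of $k'$, in their original order. This word is legal and blocks $j$. Therefore it equals $x$.

Let $p$ be the first node of the path with $\ka_p\ge2$. It exists, since $j$ or its parent has this property. Let $F$ be the set of earlier nodes. If $F\ne\emptyset$, the preceding observation, applied to the parent of $p$, gives $x=w_Fx'$. Here $\Si\setminus F$ consists of $p$ and its descendants, and $x'$ is a minimal element blocking $j$ for the diagram $\Si\setminus F$ with labels $\delta_{ip}$.

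We may therefore assume that $I=\Si$, $s_i=\delta_{ip}$ and $\ka_p\ge2$, and we must show that $(\Si,p,\ka,j)$ is a core. The same observation now gives:
\begin{equation}\label{twice}
\text{each node $k\ne j$ on the path from $p$ to $j$ occurs at least twice in $x$.}
\end{equation}
If $j\notin S$ and $k$ is its parent, the entry $a_{jk}$ plays no role. In view of (M), we may then assume $a_{jk}=-1$. Changing entries is harmless, since a generalized Cartan matrix whose diagram is a tree is symmetrizable. Note that $\al_p$ has maximal length in $\Si$.

Put $\gamma=x\al_j=\sum c_i\al_i$, so that $c_p=d_j(x)$. By \eqref{telescope} and Lemma \ref{positive}, $c_i\ge\ka_i>0$ for all $i$. Since $\be_1=\al_p$, the same formula shows that
\begin{equation}\label{two}
d_j(x)=2\quad\Longrightarrow\quad\ka_p=2\ \text{ and }\ \gamma(\al_p^\vee)=1.
\end{equation}

\smallskip\noindent{\it Step 2: $d_j(x)=2$ and $\|\al_j\|=\|\al_p\|$.}
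By \eqref{two}, $c_p(\gamma,\al_p)=(\al_p,\al_p)=(\gamma,\gamma)$. Hence $\sum_{i\ne p}c_i(\gamma,\al_i)=0$, and every term vanishes by Lemma \ref{positive}. So $\gamma(\al_i^\vee)=\al_i(\gamma^\vee)=\delta_{ip}$.

By \ref{conv}(1), $\Si$ is of finite type. The root $\gamma$ is long and dominant, so $\gamma=\theta$. It is a fundamental weight, which excludes types $A$ and $C$. Finally $h=\theta^\vee$, so $n(x)=h-x^{-1}h=\theta^\vee-\al_j^\vee$. We have a core of kind (H).

\smallskip\noindent{\it Step 3: $d_j(x)=2$ and $\|\al_j\|<\|\al_p\|$.}
Let $p=k_1,\dots,k_t,i$ be the beginning of the path from $p$ to $j$, where $i$ is the first node shorter than $p$. By our normalization, $i\in S$. If $a_{ik_t}\le-3$, the stem ending at $i$ blocks $k_t$, against \eqref{twice} and Lemma \ref{basic}(1). So $a_{ik_t}=-2$, and
$$y=k_1\cdots k_t\ i\ k_t\cdots k_1$$
is legal. By \eqref{twice}, $y\le x$. A child of some $k_u$ lying off the path would be blocked by $y$ without occurring in $y$, so it could not belong to $S$. Hence each $k_u$ has just one child in $\Si$.

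Suppose $t\ge2$. Then $d_{k_1}(y)=-1$ and $d_{k_u}(y)=0$ for $u\ge2$. Among these values, letters other than the $k_u$ affect only $d_{k_t}$, and they change it by even amounts. So no $k_u$ occurs after $y$, and $p$ is a descent of $x$. This is impossible, as $p$ is not a neighbour of $j$.

Thus $t=1$ and $x=p\,i\,p\,x'$, where $x'$ does not contain $p$. Form a diagram $\widetilde\Si$ by setting $a_{ip}=-1$ and joining a new node $q$, of label $0$, to $p$ by a simple edge. The word $\tilde x=p\,i\,q\,p\,x'$ is legal for $\widetilde\Si$. It has the same values $d_k$ as $x$ for $k\ne p,q$. Moreover $d_q(\tilde x)=0$, and for either word $p$ is a descent exactly when $x'$ does not contain $i$. So $\tilde x$ and $x$ have the same descents, and $\tilde x$ is a minimal element blocking $j$.

In $\widetilde\Si$ the node $p$ has two children. By the first paragraph of this step, $\tilde x$ must fall under Step 2. We obtain a core of kind (H) in which $p$ has exactly two neighbours, both long. So $\widetilde\Si$ is $B_l$ with $l\ge4$ or $D_l$ with $l\ge5$, and $j$ is long in $\widetilde\Si$. It follows that $\Si$ is $A_{2l-4}^{(2)}$ or $A_{2l-5}^{(2)}$, and that $\ka=\theta^\vee-\al_q^\vee=K$. We have a core of kind (T).

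\smallskip\noindent{\it Step 4: $d_j(x)\ge3$.}
Let $k$ be the last letter of a legal word for $x$, and put $v=xr_k$. Since $d_j(v)\le1$, we have $a_{kj}\le-2$. So $k$ is a child of $j$, and $j\in S$.

If $a_{kj}\le-3$, the stem ending at $k$ blocks $j$, so it equals $x$. Then $\ka_p\ge2$ forces $p=j$, and $d_j(x)\ge3$ forces $a_{kj}\le-4$. This is a core of kind (R). From now on $a_{kj}=-2$, so $d_j(v)=d_k(v)=1$.

Suppose $\ka_k=1$. By Lemma \ref{forest}, $j$ occurs once in $v$. Let $c$ be the first neighbour of $j$ which follows it in $v$, and let $v'$ be the prefix ending with this letter. The word $v'k$ is legal and blocks $j$. Hence $v'=v$ and $a_{cj}=-2$, so $c$ is a second child of $j$. The stem ending at $j$, followed by $c$ and $k$, blocks $j$ and so equals $x$. Therefore $p=j$ and $\Si=D_3^{(2)}$, and we have a core of kind (T).

Suppose finally $\ka_k\ge2$. We have $vr_j\in\Wab$ and $d_k(vr_j)=2$. Choose $z\le vr_j$ minimal in $\B_k$, and put $\ka'=n(z)+\al_k^\vee\le\ka$. Then $d_k(z)=2$, so $(\ka',k)$ is critical by Steps 1--3. Applying \eqref{never} to $x$ and to $vr_j$ gives $\ka'_j=\ka_j\ge2$ and $\ka'_k=\ka_k\ge2$.

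Thus $(\ka',k)$ is of type (b), and its core contains $j$ and is not of kind (M). Since $j$ is longer than $k$, the core is of kind (T) and $j$ is its longest node. Then $(\ka',j)$ is also critical, hence blocking. Minimality of $x$ gives $\ka=\ka'$, which finishes the proof.
\end{proof}

\subsection{Finite and affine type}
\begin{prop}\label{affine}
Let $A$ be of finite type, or let $L=\widehat L(\g,\si)$. The critical pairs are the following.
\begin{enumerate}
\item The pairs of type {\rm(a)} for which $F\cup\{j\}$ is a path.
\item The pairs $(\theta_\Si^\vee,j)$, where $\Si$ is a connected subdiagram of finite type other than $A$ or $C$, $s_i=\al_i(\theta_\Si^\vee)$ for all $i\in\Si$, and $j$ is long in $\Si$.
\item The pairs $(K,j)$, when $A$ is affine, $s_i=\delta_{ip}$, and one of the following holds:
\begin{itemize}
\item $\si=1$, and $j\ne p$ is long;
\item $A$ is $D_3^{(2)}$ or $A_l^{(2)}$, $p$ is the longest node, and $\|\al_p\|^2\le2\|\al_j\|^2$;
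\item $A$ is $B_l^{(1)}$ or $D_l^{(2)}$, $j$ is short, and $p$ is its neighbour.
\end{itemize}
\end{enumerate}
Case {\rm(3)} occurs only for $m\le2$.
\end{prop}
\begin{proof}
Every proper subdiagram is of finite type. In type (a), $F\cup\{j\}$ is a path unless it is the whole cycle $A_l^{(1)}$. In that case $F$ is connected and $s_j=0$ by minimality, so $\si=1$. When $\si=1$ in type $A_1^{(1)}$ or $C_l^{(1)}$, the pair in (3) is already listed in (1).

For a core of kind (H) and $F=\emptyset$ we get (2). If $F\ne\emptyset$, the core and the parent of $p$ form either the extended diagram of $\Si$ or an indefinite diagram. This gives the first case of (3). Kind (T) and the affine instance $A_2^{(2)}$ of (R) give the second case.

By the tables in \cite[Chapter 4]{Kac}, a core of kind (M) is never of finite type. It is affine only if, up to a diagram automorphism, $j$ is the first node of $B_l$ or $D_l$ and $a_{jk}$ is replaced by $-2$. This gives the third case. In all three cases $\tau\deg\delta\le2$.
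\end{proof}

\section{Maximal elements and the dimension formula}
We return to an arbitrary symmetrizable $A$ with arbitrary labels.

\begin{defi}\label{barrier}
A vector $b\in(\N\cup\{\infty\})^I$ is a \emph{barrier} if
\begin{itemize}
\item[(B1)] no critical vector $\ka$ satisfies $\ka\le b$;
\item[(B2)] whenever $b_j<\infty$, some critical pair $(\ka,j)$ satisfies $\ka\le b+\al_j^\vee$.
\end{itemize}
\end{defi}

This definition involves only the labelled diagram.

\begin{lemma}\label{box}
If $b$ satisfies {\rm(B1)}, then $\{w\in\Wab\mid n(w)\le b\}$ has a maximum $w_b$. Moreover $d_i(w_b)\le0$ whenever $n_i(w_b)<b_i$.
\end{lemma}
\begin{proof}
Let $w$ be maximal in this finite set, and suppose $n_i(w)<b_i$. Maximality excludes $d_i(w)=1$. If $d_i(w)\ge2$, Theorem \ref{classification} gives a critical vector $\ka\le n(w)+\al_i^\vee\le b$, against (B1). So $d_i(w)\le0$. By Lemma \ref{basic}(2), every element of the set is $\le w$.
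\end{proof}

We can now prove the main result.

\begin{theorem}\label{main}
The map $b\mapsto\ab_{w_b}$ is a bijection from the set of barriers onto the set of maximal $\bb^0$-stable abelian subalgebras of $L^1$. The barrier of a maximal subalgebra $\ab_w$ is given by
\begin{equation}\label{inverse}
b_j=\begin{cases}n_j(w)&\text{if $w$ blocks $j$,}\\ \infty&\text{otherwise.}\end{cases}
\end{equation}
\end{theorem}
\begin{proof}
By Proposition \ref{encoding} we may work in $\Wab$. Let $b$ be a barrier and $w=w_b$. If $b_i=\infty$, then $d_i(w)\le0$ by Lemma \ref{box}. If $b_j<\infty$, take $(\ka,j)$ as in (B2). By (B1), $\ka_j=b_j+1$. By Lemma \ref{exist}, $\ka=n(x)+\al_j^\vee$ for some $x\in\B_j$. Since $n(x)\le b$, we have $x\le w$. So $w$ blocks $j$ and $n_j(w)=n_j(x)=b_j$. Hence no $d_i(w)$ equals $1$, so $w$ is maximal, and \eqref{inverse} holds.

Conversely, let $w$ be maximal and define $b$ by \eqref{inverse}. We claim that $n(u)\le b$ implies $u\le w$. Otherwise Lemma \ref{basic}(2) gives $i$ with $n_i(u)>n_i(w)$ and $d_i(w)\ge1$. As $w$ is maximal, it blocks $i$, and then $n_i(u)>b_i$. This proves the claim.

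Suppose that a critical pair $(\ka,j)$ has $\ka\le b$, and write $\ka=n(x)+\al_j^\vee$ with $x\in\B_j$. By the claim, $x\le w$. So $w$ blocks $j$ and $b_j=\ka_j-1$, a contradiction. This proves (B1). Condition (B2) follows from Theorem \ref{classification}, and the claim says that $w=w_b$.
\end{proof}

Let $b$ be a barrier, and put $J=\{j\mid b_j<\infty\}$. For $i\notin J$ set
$$\nu_i=s_i+\sum_{j\in J}b_j|a_{ji}|.$$
Call a connected component $Z$ of $I\setminus J$ \emph{active} if $\nu_i\ne0$ for some $i\in Z$.

\begin{theorem}\label{dim}
Every active component $Z$ is of finite type. Let $\nu_Z$ be the coweight of $Z$ with $\al_i(\nu_Z)=\nu_i$. Let $\varpi_Z$ be the unique coweight of $Z$, minuscule or zero, such that $\nu_Z+\varpi_Z$ is in the coroot lattice of $Z$. Then
$$n(w_b)=\sum_{j\in J}b_j\al_j^\vee+\sum_{Z\text{ active}}(\nu_Z+\varpi_Z),$$
and therefore
\begin{equation}\label{dimension}
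\dim\ab_{w_b}=\sum_{j\in J}b_j+\sum_{Z\text{ active}}\hgt(\nu_Z+\varpi_Z).
\end{equation}
\end{theorem}
\begin{proof}
Put $w=w_b$. We know that $n_j(w)=b_j$ for $j\in J$ and $d_i(w)\le0$ for $i\notin J$. For a component $Z$ of $I\setminus J$, let $n_Z=\sum_{i\in Z}n_i(w)\al_i^\vee$.

If $Z$ is not active, the first letter of $w$ belonging to $Z$ would be illegal, by \eqref{values}. So $n_Z=0$. If $Z$ is active, \eqref{values} gives
$$\al_i(n_Z)=\nu_i-d_i(w)\ge\nu_i\ge0\qquad(i\in Z).$$
By \ref{conv}(1), $Z$ is of finite type. The coweight $\varpi=n_Z-\nu_Z$ satisfies $\al_i(\varpi)=-d_i(w)\ge0$. By Lemma \ref{basic}(4), $\theta_Z(\varpi)=-\deg(w\theta_Z)\le1$. Hence $\varpi=\varpi_Z$ by \ref{conv}(2).
\end{proof}

In finite and affine type the critical vectors also give equations for the whole poset.

\begin{prop}\label{quadric}
Let $A$ be of finite type, or let $L=\widehat L(\g,\si)$. If $n\in\N^I$ satisfies {\rm(B1)}, then $(n,n)\ge2(h,n)$. The map $w\mapsto n(w)$ is a poset isomorphism from $\Wab$ onto the set of those $n$ which satisfy {\rm(B1)} and $(n,n)=2(h,n)$.
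\end{prop}
\begin{proof}
Put $w=w_n$ and $c=n-n(w)\ge0$. Since $h-n=w^{-1}h-c$,
$$(n,n)-2(h,n)=(c,c)-2(w^{-1}h,c).$$
We have $(c,c)\ge0$, and $(w^{-1}h,c)\le0$ by Lemma \ref{box}. If both vanish and $c\ne0$, then $A$ is affine and $c$ is a multiple of $K$. This contradicts $(w^{-1}h,K)=(h,K)>0$. So equality holds exactly when $n=n(w)$. Now use \eqref{never} and Lemma \ref{basic}(3).
\end{proof}

\begin{cor}\label{monomial}
Let $\g$ be of type $A$, $D$ or $E$. Let $L=\g$ with any labels, or $L=\widehat L(\g,\si)$ with $\si\ne1$ inner. Then $b\mapsto\mathfrak q_b=(X_j^{b_j+1}\mid b_j<\infty)$ is a bijection from the barriers onto the irreducible components of
$$\mathcal J=(X^\gamma\mid\gamma\in\Delta^+,\ \deg\gamma\ge2)\subseteq\C[X_i\mid i\in I].$$
\end{cor}
\begin{proof}
Identify roots and coroots. By Proposition \ref{affine}, the critical vectors are the simple roots with label $\ge2$, the sums $e_\Si$ over paths with labels $1,0,\dots,0,1$, and the highest roots in part (2) of that proposition. All are roots of degree $\ge2$. For each of them, $(\ka,j)$ is critical for every $j$ in the support of $\ka$. Hence the barriers are exactly the maximal vectors satisfying (B1).

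A root $\gamma$ of degree $\ge2$ has $(\gamma,\gamma)\le2<2(h,\gamma)$, so it violates (B1) by Proposition \ref{quadric}. Thus $\mathcal J$ is generated by the $X^\ka$ with $\ka$ critical, and (B1) says that $\mathcal J\subseteq\mathfrak q_b$. The ideals $\mathfrak q_b$, for arbitrary $b$, are the irreducible monomial ideals. The irreducible components of $\mathcal J$ are the minimal ones containing $\mathcal J$ (see \cite[Chapter 5]{MS}).
\end{proof}

Together with Theorems \ref{main} and \ref{dim}, this proves the theorem in the Introduction.

Suppose now that there is just one critical vector $\ka$. Then a barrier has exactly one finite coordinate, namely $b_j=\ka_j-1$ for a critical pair $(\ka,j)$. For $\si=1$ we have $\ka=K$, and we recover the parametrization by long simple roots of \cite{Pa1}. It has the following analogue for maximal parabolic subalgebras.

\begin{cor}\label{parabolic}
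Let $L=\g$ be simple of any type, with labels $s_i=\delta_{ip}$, and suppose $L^2\ne0$. Let $\Si$ be the support of the lowest weight of the irreducible $L^0$-module $L^2$. Then the maximal $\bb^0$-stable abelian subalgebras of $L^1$ are in bijection with the long nodes of $\Si$.
\end{cor}
\begin{proof}
Critical pairs exist. Otherwise Lemma \ref{box} would give $w$ with all $d_i(w)\le0$, and Lemma \ref{basic}(4) would force $L^2=0$.

By Proposition \ref{affine}, the support $\Si'$ of a critical pair is either a core of kind (H), or a path of type $C_l$ or $G_2$ from $p$ to its only long node $j$. Put $\gamma=\theta_{\Si'}$, except for the path of type $G_2$, where we put $\gamma=2\al_p+\al_j$. Then $\deg\gamma=2$, and $\gamma-\al_i$ is not a root for $i\ne p$. So $\gamma$ is the lowest weight of $L^2$, and $\Si'=\Si$. Thus there is one critical vector, and it forms a critical pair exactly with the long nodes of $\Si$.
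\end{proof}

\begin{example}
Number $E_8^{(1)}$ so that $0,1,\dots,7$ is a path and $8$ is joined to $5$. The labels $s_i=\delta_{i1}$ give the involution with $\g^{\bar0}$ of type $A_1\times E_7$. There are two critical vectors, with supports of types $E_8$ and $D_8$, and
$$\mathcal J=(X_1^2X_2^3X_3^4X_4^5X_5^6X_6^4X_7^2X_8^3,\ \ X_0X_1^2X_2^2X_3^2X_4^2X_5^2X_6X_8).$$
Its components are $(X_1^2),\dots,(X_5^2),(X_6),(X_8)$, and $(X_0,X_i^{c_i})$ for $2\le i\le8$, where $c_i$ is the exponent in the first generator. These are the seven simple roots and seven pairs found in \cite[Section 7]{CMPP}.
\end{example}

\begin{example}
With the same numbering, $s_i=\delta_{i8}$ gives $m=3$ and $\g^{\bar1}\cong\Lambda^3\C^9$. The only critical vector is the highest coroot of the subdiagram $\{3,\dots,8\}$ of type $E_6$. There are six maximal subalgebras:
$$
\begin{array}{c|cccccc}
j&3&4&5&6&7&8\\ \hline
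b_j&0&1&2&1&0&1\\
\dim&10&13&16&19&28&19
\end{array}
$$
For $j=5$, say, the components are $\{8\}$, $\{6,7\}$ and $\{0,\dots,4\}$. In terms of their fundamental coweights, $\nu_Z=3\omega_8^\vee,\,2\omega_6^\vee,\,2\omega_4^\vee$ and $\varpi_Z=\omega_8^\vee,\,\omega_6^\vee,\,\omega_1^\vee$. So \eqref{dimension} gives $2+2+3+9=16$.

Likewise $s_i=\delta_{i4}$ gives $m=5$ and $\g^{\bar1}\cong\C^5\otimes\Lambda^2\C^5$. The only core is $\{3,4,5,6,8\}$, of type $D_5$, and the respective dimensions are $10,11,13,15,20$.
\end{example}

\begin{example}
For $m>2$ the set $J$ need not determine the subalgebra. In type $D_6^{(1)}$ give label $1$ to the two branch nodes $2$ and $4$, and label $0$ to the others. Then $m=4$ and
$$\mathcal J=(X_0X_1X_2^2X_3,\ X_2X_3X_4,\ X_3X_4^2X_5X_6).$$
The component $(X_3)$ gives dimension $8$. The six components
$$(X_2,X_5),\ (X_2,X_6),\ (X_0,X_4),\ (X_1,X_4),\ (X_2,X_4^2),\ (X_2^2,X_4)$$
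give dimension $4$, and the last two have the same set $J$.
\end{example}

\end{document}
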